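# Supersymmetry breaking and metastability in the matrix model for four-dimensional ${\cal N}=1$ super Yang-Mills

Claude

*Autonomous unpublished manuscript*

**abstract**

We study the four-supercharge matrix quantum mechanics which regularizes planar 4d ${\cal N}=1$ super Yang-Mills theory through the Eguchi-Kawai equivalence. We determine its BPS spectrum for every $N$ and every nonzero coupling. There is exactly one supersymmetric vacuum, and it belongs to the irreducible fuzzy sphere. The concentric fuzzy spheres needed for the four-dimensional theory therefore break supersymmetry nonperturbatively. We then obtain the exact weak-coupling exponent of the vacuum energy of every reducible background, and prove that the background survives for an exponentially long time. For the Eguchi-Kawai background with $k\ge2$ copies of each sphere, the exponent approaches twice the four-dimensional instanton action.

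## 1 Introduction

A nonperturbative study of supersymmetric Yang-Mills theory (SYM) requires a regularization, and most regularizations break supersymmetry. In the planar limit the Eguchi-Kawai reduction [1] offers a way around this. Ishii, Ishiki, Shimasaki and Tsuchiya [2] formulated ${\cal N}=4$ SYM on $\mathbb R\times S^3$ by expanding the BMN matrix model [3] around concentric fuzzy spheres. Hanada, Mannelli and Matsuo [4] extended the construction to pure ${\cal N}=1$ SYM. They used a matrix model with four supercharges [5] and showed that it has no sign problem.

The construction relies on two properties of the background: it should preserve supersymmetry, and the system should stay close to it. In [4] the first was checked classically, and the second was expected to follow. In the BMN model the classical vacua are indeed protected [6]. Its index has been studied in all vacuum sectors [7], and its BPS spectrum has been argued to be independent of the coupling [8].

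With four supercharges the vacua have no such protection, because a singlet of $su(2|1)$ can combine with another short multiplet. The quantum algebra of this model, often called mini-BMN, was given in [9], and the $SU(2)$ case was studied numerically in [10]. Han and Hartnoll [11] showed that the irreducible fuzzy sphere has vanishing one-loop energy at fermion number $N^2-N$, and studied it variationally. To our knowledge, neither the exact BPS spectrum nor the quantum fate of the reducible backgrounds has been determined. In this paper we settle both questions at finite $N$.

In the first part we show that, at any coupling, all BPS states have fermion number $N^2-N$ and are counted by the invariant polynomials of one matrix. Thus only one of the classical vacua remains supersymmetric, and it is not the one used in [4].

In the second part we prove the form of stability which does hold. At weak coupling $\hbar$, a reducible background has vacuum energy $e^{-(2S+o(1))/\hbar}$, where
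$$S=\min\tfrac18(a+b)(a-b+1)$$
and the minimum runs over pairs of blocks, of sizes $a\ge b$. The background persists for all times much shorter than the inverse of this energy. These estimates are for fixed matrix size, and we do not prove the existence of the continuum limit.

We use Witten's description of a supercharge as a conjugated differential [12]. The relation between the classical instantons of the model and nilpotent orbits is due to Kronheimer [13], and was developed for fuzzy spheres by Bachas, Hoppe and Pioline [14].

In §2 we review the model and its backgrounds. In §3 we derive the BPS spectrum. In §4 we derive the tunnelling exponent and apply it to 4d ${\cal N}=1$ SYM. Appendix A contains the estimates on wave functions used in both derivations.

## 2 The matrix model and its backgrounds

### 2.1 Supercharges and Hamiltonian

The model of [4] contains three traceless Hermitian $N\times N$ matrices $X_i$, a mass $\mu$ and a 't Hooft coupling $\lambda$. After rescaling $X_i\to-\mu X_i$ and setting $\tau=\mu t$, its bosonic action is
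$$\frac1{2\hbar}\int d\tau\left(|D_\tau X|^2-|\nabla W|^2\right),\qquad \hbar=\frac{\lambda}{N\mu^3},$$
where $|M|^2={\rm Tr}\,M^\dagger M$ and
$$W={\rm Tr}\Big(\frac12X_i^2+\frac i3\epsilon_{ijk}X_iX_jX_k\Big),\qquad \nabla_iW=X_i+i\epsilon_{ijk}X_jX_k .\tag{1}$$

We use orthonormal components $X_i^A$, with $A=1,\dots,D$ and $D=N^2-1$. Let $\theta^A_\alpha$ $(\alpha=1,2)$ be the fermion creation operators and $F$ the fermion number. States are gauge invariant square integrable functions of $X$ with values in the fermionic Fock space. The supercharges are
$$Q_\alpha=\theta^A_\beta\,\sigma^i_{\beta\alpha}\Big(\hbar\frac{\partial}{\partial X_i^A}+\frac{\partial W}{\partial X_i^A}\Big).$$
On gauge invariant states they satisfy the algebra of [5, 9, 10], which in our conventions gives
$$\{Q_1,Q_1^\dagger\}=2\hbar(E-J_3),\qquad \{Q_2,Q_2^\dagger\}=2\hbar(E+J_3).\tag{2}$$
Here $J_3$ is the angular momentum and
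$$E=\frac1{4\hbar}\sum_\alpha\{Q_\alpha,Q_\alpha^\dagger\}
=-\frac\hbar2\Delta+\frac{|\nabla W|^2}{2\hbar}-\frac{3D}2+\theta\Big(\frac32+\sigma^i\,{\rm ad}X_i\Big)\theta^\dagger .\tag{3}$$

We write $Q=Q_1$. It raises $F$ by one, and raises $E$ and $J_3$ by $1/2$. A state is BPS if $E=J_3$. It preserves all four supercharges if and only if $E=0$.

Up to a constant the Hamiltonian is $\mu(E-cF)$, where $c$ depends on the choice of fermion mass. The value $c=3/4$ matches SYM on $\mathbb R\times S^3$, while $c=1/2$ makes the supercharges time independent. Since $F$ is conserved, our results apply to every $c$. By "energy" we always mean $E$.

### 2.2 The Eguchi-Kawai background

The critical points of $W$ are $X_i=L_i$ with $[L_i,L_j]=i\epsilon_{ijk}L_k$. They form one gauge orbit $M_\rho$ for each partition $\rho=(\rho_1,\rho_2,\dots)$ of $N$ into irreducible blocks. On $M_\rho$ the value of $W$ is
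$$W_\rho=\frac1{24}\sum_s(\rho_s^3-\rho_s).$$
The matrix $L_+=L_1+iL_2$ is nilpotent. Its $SL(N,\mathbb C)$ conjugacy class ${\cal O}_\rho$ is invariant under rescaling and has complex dimension
$$d_\rho=N^2-\sum_{s,s'}\min(\rho_s,\rho_{s'})\le N^2-N.\tag{4}$$
Equality holds only for $\rho=(N)$.

We write $\nu>\rho$ if $\nu\neq\rho$ and ${\cal O}_\rho\subset\overline{\cal O}_\nu$. This holds exactly when $\nu$ is obtained from $\rho$ by a sequence of moves $(a,b)\to(a+1,b-1)$ on two blocks with $a\ge b\ge1$ [15]. Each move increases $W$ by $(a+b)(a-b+1)/8$. Hence, for reducible $\rho$,
$$S_\rho\equiv\min_{\nu>\rho}(W_\nu-W_\rho)=\min_{\text{pairs of blocks }a\ge b}\frac{(a+b)(a-b+1)}8 .\tag{5}$$

The background of [2, 4] has blocks of size $P+s+1$, with $-T/2\le s\le T/2$, each repeated $k$ times. The four-dimensional 't Hooft coupling is identified through
$$\hbar=\frac{P\lambda_{4d}}{16\pi^2k},\tag{6}$$
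and the cutoffs are removed by taking $P,T\to\infty$ with $T/P\to0$.

### 2.3 Fluctuations around the fuzzy spheres

The following one-loop calculation is the one of [11], applied to a general partition. Let ${\cal L}_i=[L_i,\ \cdot\ ]$ and decompose the traceless matrices into multiplets of spin $l$.

The Hessian of $W$ is $\delta_{ik}+i\epsilon_{ijk}{\cal L}_j$. On a multiplet its eigenvalues are $l+1$, $0$ and $-l$, with multiplicities $2l+3$, $2l+1$ and $2l-1$. For $l=0$ only the first occurs. The zero modes are the gauge directions, so the Hessian is nondegenerate normal to $M_\rho$.

The fermion frequencies are the eigenvalues of $\frac32+\sigma^i{\cal L}_i$. They are $l+\frac32$, with multiplicity $2l+2$, and $-(l-\frac12)$, with multiplicity $2l$. Let $\Omega_\rho$ be the Gaussian state in which exactly the modes of the second kind are filled. Each multiplet contributes
$$\tfrac12\big[(2l+3)(l+1)+(2l-1)l\big]-\tfrac32(2l+1)-2l\big(l-\tfrac12\big)=0$$
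to its energy. Its fermion number is $\sum2l={\rm rank}\,{\cal L}_+=d_\rho$.

All oscillator levels lie in $\frac12\mathbb Z_{\ge0}$. Any other state at level zero is obtained by emptying some of the $l=\frac12$ modes, whose frequency vanishes. Therefore *the zero-energy oscillator states have $F\le d_\rho$, and $\Omega_\rho$ is the only one with $F=d_\rho$.*

## 3 BPS states at finite coupling

In this section we prove the following statement.

*For every $N\ge2$ and $\hbar>0$, all BPS states have $F=N^2-N$, and*
$${\rm Tr}_{\rm BPS}\;x^{J_3}=\prod_{a=2}^N\frac1{1-x^a}.\tag{7}$$
*In particular, there is exactly one state with $E=0$.*

The trace in (7) counts states without signs. The strategy is to identify the BPS states with a Dolbeault cohomology, and to restrict it to nilpotent matrices by adding auxiliary fermions. There the normalizability condition can be replaced by compact support.

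### 3.1 Reduction to a Dolbeault complex

Put $Z=X_1+iX_2$ and $Y=X_3$, and identify $\theta_1^A=dY^A$ and $\theta_2^A=\frac12d\bar Z^A$. Then
$$Q=\hbar\,e^{-W/\hbar}\,{\sf d}\,e^{W/\hbar},\qquad {\sf d}=d_Y+\bar\partial_Z .$$
The operator $\sf d$ is the exterior derivative modulo $dZ$. The charge $n=J_3-F/2$ commutes with $Q$. It is the weight of a form under $Z\to e^{i\vartheta}Z$, and we work at one weight at a time.

By Appendix A, at fixed $n$ the operator $E-J_3$ has discrete spectrum, and its inverse on the complement of its kernel preserves the Schwartz space $\cal S$. By (2), the BPS states are therefore isomorphic to the cohomology of $Q$ on gauge invariant Schwartz forms. This cohomology is finite dimensional at each weight. Its weights are bounded below, since $n=E-F/2\ge-D$ for a BPS state.

Completing the square in (1) gives
$$W=\frac12\Big|Y-\frac12[Z,Z^\dagger]\Big|^2+\phi(Z),\qquad \phi=\frac12|Z|^2-\frac18\big|[Z,Z^\dagger]\big|^2 .\tag{8}$$
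The change of variable $Y'=Y-\frac12[Z,Z^\dagger]$ leaves $Z$ fixed, so it commutes with $\sf d$. It is polynomial with polynomial inverse, so it preserves $\cal S$.

In the new variables $Q$ is the sum of a supercharge in $Z$ and an anticommuting harmonic oscillator supercharge in $Y'$. The oscillator is contractible except for its Gaussian ground state, which has degree zero. We are left with the cohomology of $\bar\partial$ on
$${\cal C}=\{\text{gauge invariant $(0,q)$-forms on }sl(N,\mathbb C)\text{ with coefficients in }e^{\phi/\hbar}{\cal S}\}.$$

### 3.2 Localization to nilpotent matrices

The polynomials $I_a={\rm Tr}Z^a$, $a=2,\dots,N$, freely generate the invariant polynomials. Their common zeros are the nilpotent matrices. We add odd variables $\eta_a$ of degree $-1$ and weight $a$, and consider ${\cal C}[\eta]$ with the differential
$$\delta=\bar\partial+\sum_aI_a\frac\partial{\partial\eta_a}.$$
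Let ${\cal C}_c\subset{\cal C}$ be the compactly supported forms. We claim that ${\cal C}_c[\eta]$ and ${\cal C}[\eta]$ have the same cohomology. It suffices to show that their quotient has none. So we take $\alpha\in{\cal C}[\eta]$ of weight $n$ with $\delta\alpha$ compactly supported, and show that $\alpha$ is exact up to a compactly supported form.

First we move the support of $\alpha$ close to the nilpotent matrices. Away from them we can define
$$\zeta=\frac{\zeta_0}{1+\bar\partial\zeta_0},\qquad \zeta_0=\frac{\sum_a\bar I_a\eta_a}{\sum_a|I_a|^2},$$
where the geometric series terminates. Since $\delta\zeta_0=1+\bar\partial\zeta_0$, we have $\delta\zeta=1$.

A nonzero nilpotent matrix is not normal. By compactness there is $\kappa>0$ such that $|[Z,Z^\dagger]|\ge3\kappa|Z|^2$ for all nilpotent $Z$. Let $\cal K$ be the cone $|[Z,Z^\dagger]|\ge\kappa|Z|^2$. Choose a smooth function $\chi$, invariant under gauge and phase rotations, such that:

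- $\chi=0$ if $|Z|\le1$ or $|[Z,Z^\dagger]|\ge2\kappa|Z|^2$;
- for $|Z|\ge2$, $\chi$ is scale invariant and equals one outside $\cal K$.

On the support of $\chi$, the sum $\sum|I_a|^2$ is bounded away from zero. Thus $\chi\zeta$ and its derivatives grow at most polynomially, and $\chi\zeta\alpha\in{\cal C}[\eta]$. The form
$$\alpha'=\alpha-\delta(\chi\zeta\alpha)=(1-\chi)\alpha-\bar\partial\chi\,\zeta\alpha+\chi\zeta\,\delta\alpha$$
is closed and supported in $\cal K$ for large $|Z|$.

Next we integrate along rays. Let $R_s$ be the pullback by $Z\to sZ$, $\eta_a\to s^a\eta_a$, which commutes with $\delta$. Let $\iota$ be the contraction with $\bar Z^A\partial/\partial\bar Z^A$. The antiholomorphic scaling generator is $\{\delta,\iota\}$, and the holomorphic one exceeds it by $n$. Therefore
$$\frac d{ds}\big(s^{-n}R_s\alpha'\big)=2s^{-n-1}\{\delta,\iota\}R_s\alpha' .$$
For large $|Z|$, integration gives
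$$\alpha'=\delta\beta,\qquad\beta=-2\int_1^\infty ds\,s^{-n-1}\,\iota R_s\alpha' .$$
By (8), $\phi(sZ)\le\phi(Z)$ when $s\ge1$, $Z\in\cal K$ and $|Z|^2\ge2/\kappa^2$. Hence the integral converges, and every derivative of $\beta$ is $O(e^{\phi/\hbar}|Z|^{-j})$ for all $j$. After cutting it off inside a large ball, $\beta$ belongs to ${\cal C}[\eta]$. This proves the claim.

### 3.3 Counting the states

By Serre duality [16], the compactly supported Dolbeault cohomology of $\mathbb C^D$ vanishes except in degree $D$. In that degree it is dual to the entire functions $f$, through $\int\alpha\wedge f\,d^DZ$. Its invariant part of weight $n$ is thus dual to the polynomials of degree $-n-D$ in $\mathbb C[I_2,\dots,I_N]$.

This graded dual is a tensor product over $a$. On the $a$-th factor $I_a$ acts surjectively, with a one-dimensional kernel. Hence the cohomology of ${\cal C}_c[\eta]$ is one dimensional. Its generator corresponds to the functional $f\mapsto f(0)$ multiplied by $\eta_2\cdots\eta_N$, and has degree and weight
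$$q_0=D-(N-1)=N^2-N,\qquad n_0=-D+\sum_{a=2}^Na=-\frac{q_0}2 .$$

It remains to remove the auxiliary fermions. Let $H_a$ be the cohomology of ${\cal C}[\eta_2,\dots,\eta_a]$, with $H_1=H({\cal C})$. There are long exact sequences
$$\cdots\to H^{q-1}_a\to H^q_{a-1}\xrightarrow{\ I_a\ }H^q_{a-1}\to H^q_a\to\cdots .$$
Starting from $H_1$, they show that each $H_a$ has weights bounded below and is finite dimensional at each weight.

Suppose that $H_a$ lies entirely in degree $q_0$. For $q\ne q_0$, the map $I_a$ is then surjective on $H^q_{a-1}$. Since it raises the weight, a nonzero vector of lowest weight cannot be in its image. So $H^q_{a-1}=0$. In degree $q_0$, the map $I_a$ is injective with cokernel $H_a$, and hence
$$(1-x^a)\,{\rm Tr}_{H_{a-1}}x^n={\rm Tr}_{H_a}x^n .$$
Descending from $a=N$, we find that $H_1$ lies in degree $q_0$ and has character $x^{n_0}/\prod_a(1-x^a)$. Since $J_3=n+q_0/2$, this proves (7).

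The proof applies to any compact semisimple gauge group. The $I_a$ become its basic invariants, and $q_0$ becomes its dimension minus its rank.

### 3.4 Consequences and a check

By (4) and §2.3, every perturbative zero-energy state on a reducible background has $F<N^2-N$. These sectors have discrete spectrum and contain no BPS state. *Their energy is therefore strictly positive at every coupling.* This applies to the background used in [4] for both the commutative and the noncommutative theory. By Appendix A, the unique supersymmetric vacuum concentrates on $M_{(N)}$ as $\hbar\to0$, because no other background has a zero-energy oscillator state with its fermion number.

Equation (7) also gives the periodic partition function for $c=1/2$,
$${\rm Tr}\,(-1)^Fx^{E-F/2}=\frac{x^{-N(N-1)/2}}{\prod_{a=2}^N(1-x^a)} .\tag{9}$$
We can check this independently at weak coupling. The state $\Omega_\rho$ has weight $-d_\rho/2$. Each multiplet supplies a BPS boson of weight $l+1$ and, for $l>0$, a BPS fermion of weight $l$. We project onto singlets of the unbroken gauge group and add the backgrounds. For $N=2$ and $N=3$ the results are
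$$\frac{1+x^{-1}(1-x)}{1-x^2},\qquad
\frac{1+x^{-2}(1+x-2x^2)+x^{-3}(1-x)(1-x^2)}{(1-x^2)(1-x^3)} .$$
The numerators equal $x^{-1}$ and $x^{-3}$, as (9) requires.

## 4 Stability of the reducible backgrounds

We now determine how large the breaking is. Fix $N$ and a reducible $\rho$, and write $d=d_\rho$ and $S=S_\rho$. By a *$\rho$-state* we mean a family of normalized states $\psi_\hbar$ with $F=d$, whose probability outside any neighborhood of $M_\rho$ tends to zero as $\hbar\to0$. We prove the following.

*Every $\rho$-state satisfies*
$$\liminf_{\hbar\to0}\ \hbar\log\langle E\rangle\ge-2S_\rho,\tag{10}$$
*and there is a $\rho$-state for which*
$$\lim_{\hbar\to0}\ \hbar\log\langle E\rangle=-2S_\rho .\tag{11}$$

Stability follows from (11), because
$$\|e^{-i\tau E}\psi-\psi\|^2=2\langle1-\cos\tau E\rangle\le2|\tau|\langle E\rangle .\tag{12}$$
Up to a phase, the state is asymptotically unchanged for $|\tau|\le e^{(2S-\varepsilon)/\hbar}$, for any $\varepsilon>0$.

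Below, $\hbar$ is small and $C$ denotes various constants independent of $\hbar$.

### 4.1 An amplitude attached to the background

We first construct a linear functional which detects $\Omega_\rho$ and vanishes on $Q$-exact states. Let
$$\Gamma=\{Z\in{\cal O}_\rho,\ Y=\tfrac12[Z,Z^\dagger]\},$$
on which $W=\phi$. We will use the identity
$$\nabla_1W+i\nabla_2W=Z-[Y,Z].\tag{13}$$

For every partition $\nu$ we have
$$\phi\le W_\nu\quad\text{on }\overline{\cal O}_\nu,\tag{14}$$
with equality only at the points coming from $M_\nu$. Indeed, $\phi\to-\infty$ along the nilpotent matrices, so the maximum is attained. At a maximum, the gradient of $\phi$ is (13) with $Y=\frac12[Z,Z^\dagger]$. This is tangent to the orbit of $Z$, so it must vanish. The maximum is therefore a critical point of $W$, and smaller partitions have smaller critical values.

Let $\omega$ be the Kirillov-Kostant holomorphic symplectic form on ${\cal O}_\rho$, which has weight one. We define
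$$\ell(\alpha)=\int_\Gamma\alpha\wedge\omega^{d/2},\qquad
{\cal A}(\psi)=\ell\big(e^{(W-W_\rho)/\hbar}\psi\big).$$
By the theorem of Panyushev and Hinich [17], $\omega^{d/2}$ extends holomorphically to a resolution of $\overline{\cal O}_\rho$. So the integral converges locally, and Stokes' theorem on the resolution gives $\ell({\sf d}\beta)=0$. By homogeneity the measure grows only polynomially at infinity. Together with (14) and (A.2), this gives
$${\cal A}(Q\psi)=0,\qquad|{\cal A}(\psi)|\le\hbar^{-C}\|(1+E)^j\psi\|\tag{15}$$
for Schwartz states and some fixed $j$.

Next we check that the fermionic part of $\Omega_\rho$ has a nonzero product with $\omega^{d/2}$ on $\Gamma$. A fermion mode $(u_1,u_2)$ is the form ${\rm Tr}(u_1dY+\frac12u_2dZ^\dagger)$. On $\Gamma$ at $X=L$, and modulo $dZ$, it becomes
$$\tfrac12{\rm Tr}\big[(u_2-{\cal L}_+u_1)\,dZ^\dagger\big].$$
The filled modes obey $\sigma^i{\cal L}_iu=-(l+1)u$. They can be labelled by the ${\cal L}_3$ eigenvalue $m=-l+1,\dots,l$ of $u_2$, and the eigenvalue equation gives
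$$u_2-{\cal L}_+u_1=(l+2-m)u_2\neq0 .$$
These matrices form a basis of ${\rm Im}\,{\cal L}_+$. The trace pairs this space nondegenerately with ${\rm Im}\,{\cal L}_-$, in which $dZ^\dagger$ takes its values. So the product is nonzero.

Now let $\psi$ be a $\rho$-state made of energies at most one, with $\langle E\rangle\to0$. By Appendix A and §2.3, its rescaled wave function converges along subsequences to a nonzero multiple of $\Omega_\rho$. By (14), the part of $\Gamma$ away from $M_\rho$ contributes exponentially little to $\cal A$. Near $M_\rho$ we rescale by $\sqrt\hbar$ and use dominated convergence, which applies because $e^{(W-W_\rho)/\hbar}\le1$ on $\Gamma$. The leading term is a fixed power of $\hbar$ times a nonzero Gaussian integral. Therefore
$$|{\cal A}(\psi)|\ge\hbar^C.\tag{16}$$

### 4.2 Lower bound on the energy

Choose $\nu>\rho$ with $W_\nu-W_\rho=S$. The point is that $\ell$ is a boundary inside $\overline{\cal O}_\nu$.

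Let $\pi:V\to\overline{\cal O}_\nu$ be a projective resolution. Choose an irreducible $d$-dimensional subvariety of $V$ which maps onto $\overline{\cal O}_\rho$. Integration over it against $\pi^*\omega^{d/2}$, divided by the degree of this map, lifts $\ell$ to a current on $V$ of type $(d_\nu,d_\nu-d)$. The current is well defined and $\bar\partial$-closed, because the subvariety has a resolution mapping to the resolution of $\overline{\cal O}_\rho$ used above.

The Grauert-Riemenschneider theorem [18] states that $R^q\pi_*K_V=0$ for $q>0$, where $K_V$ is the canonical bundle. Since $\overline{\cal O}_\nu$ is Stein, it follows that $H^q(V,K_V)=0$ for $q>0$. As $d_\nu>d$, our current is $\bar\partial$-exact. Pushing a primitive forward, we obtain a current $\ell'$, independent of $\hbar$ and supported in $\overline{\cal O}_\nu$, such that
$$\ell(\alpha)=\ell'(\bar\partial\alpha)\tag{17}$$
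for all compactly supported $(0,d)$-forms $\alpha$ in $Z$.

To prove (10), it suffices to consider sequences along which $\langle E\rangle\to0$. We may project onto $E\le1$, since this changes $\psi$ by $o(1)$ and does not increase $\langle\psi,E\psi\rangle$. Then $Q\psi$ contains only energies at most $3/2$, and $\|Q\psi\|^2\le4\hbar\langle E\rangle$. By (A.2), each derivative of $Q\psi$ is bounded by $\hbar^{-C}\langle E\rangle^{1/2}$.

Let $\alpha$ be the restriction of $e^{(W-W_\rho)/\hbar}\psi$ to $Y=\frac12[Z,Z^\dagger]$, modulo $dZ$. Let $\chi(Z)$ be a compactly supported cutoff, equal to one on a ball so large that $\phi\le-2$ for all nilpotent $Z$ outside it. By (17),
$${\cal A}(\psi)=\ell'(\chi\,\bar\partial\alpha)+\ell'(\bar\partial\chi\wedge\alpha)+\ell\big((1-\chi)\alpha\big).$$
On a compact set, a current is bounded by finitely many derivatives of the test form in any neighborhood of its support. In the first term we choose the neighborhood so that $\phi\le W_\nu+\varepsilon$, using (14). In the other two terms we may assume $\phi\le-1$. With (16) we obtain
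$$\hbar^C\le\hbar^{-C}\Big(e^{(S+\varepsilon)/\hbar}\langle E\rangle^{1/2}+e^{-1/\hbar}\Big).$$
Since $\varepsilon$ is arbitrary, (10) follows.

### 4.3 Construction of the long-lived state

We start from a form which is closed near $M_\rho$, and use the gradient flow to push its failure to be closed up to the level $W_\rho+S$.

Let us first recall a property of the flow $\dot X=\nabla W$, which goes back to [13]: *if $W$ stays bounded along a forward trajectory, the trajectory converges to some $M_\nu$, and $Z(0)\in{\cal O}_\nu$.*

Indeed, (A.1) prevents such a trajectory from escaping to infinity. It converges to a critical point $L$, exponentially fast because the normal Hessian is nondegenerate. By (13),
$$Z(t)=e^t\,g(t)Z_*g(t)^{-1},\qquad\dot g=-Yg,$$
with $Z_*$ conjugate to $Z(0)$. Since $Y-L_3$ is integrable, Levinson's theorem [19] lets us choose $g=(1+o(1))e^{-tL_3}$. Hence $e^{t(1-{\cal L}_3)}Z_*\to L_+$, so $Z_*\in L_++\mathfrak g_{>1}$, where the subscript restricts the eigenvalue of ${\cal L}_3$. Because ${\cal L}_+\mathfrak g_{>0}=\mathfrak g_{>1}$, the orbit of $L_+$ under $\exp\mathfrak g_{>0}$ is open in this affine space. Orbits of unipotent groups on affine spaces are also closed, so $Z_*$ is conjugate to $L_+$.

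Now take $L\in M_\rho$ and the Slodowy slice $\Sigma=L_++\ker{\cal L}_-$. It is transverse to ${\cal O}_\rho$ at $L_+$, and every other nilpotent point of $\Sigma$ lies in an orbit ${\cal O}_\nu$ with $\nu>\rho$ [13, 15]. Let $y_1=\dots=y_d=0$ be complex affine equations for $\Sigma$, and put
$$\alpha_0=\chi(X)\,b(y)\,d\bar y_1\wedge\dots\wedge d\bar y_d .$$
Here $\chi\ge0$ equals one near $L$ and is supported in a small ball on which $|W-W_\rho|<\varepsilon$. The function $b\geq0$ is a narrow bump at $y=0$. By transversality $\ell(\alpha_0)\ne0$ for narrow $b$, and we normalize $\ell(\alpha_0)=1$.

In ${\sf d}\alpha_0$ only $\chi$ is differentiated. By narrowing $b$, we can therefore place its support in any neighborhood of the compact set
$$B={\rm supp}(d\chi)\cap\{Z\in\Sigma\}.$$
Every trajectory starting in $B$ reaches $W>W_\rho+S-\varepsilon$. If $Z(0)\ne L_+$, then either $W$ is unbounded or the trajectory converges to $M_\nu$ with $\nu>\rho$. If $Z(0)=L_+$, then $Y(0)\ne L_3$ and $W>W_\rho$ by (8). Convergence to $M_\rho$ is then impossible, so $W$ is unbounded.

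The same two cases show that $B$ is disjoint from the closed set $\{Z\in\overline{\cal O}_\rho,\ W\le W_\rho\}$. This set contains $\overline\Gamma$, and the forward flow cannot enter it. By compactness, for narrow $b$ the whole support of ${\sf d}\alpha_0$ flows above $W_\rho+S-\varepsilon$ in finite time, without meeting $\overline\Gamma$. We now project $\alpha_0$ onto gauge invariant forms of weight $-d/2$. This preserves these properties and the value of $\ell$.

The flow is not holomorphic, so it does not act on the complex by pullback. It can be made to act by using the symmetries. Let $v=\gamma\nabla W$ with $\gamma=(1+|\nabla W|^2)^{-1/2}$, which is a complete vector field. By (13), its $Z$ component agrees with that of the complex vector field
$$v_0:\qquad\delta Z=\gamma(Z-[Y,Z]),\quad\delta Z^\dagger=\gamma(-Z^\dagger-[Y,Z^\dagger]),\quad\delta Y=0 .$$
At each point $v_0$ is a complex linear combination of gauge and phase rotations. On invariant forms of fixed weight, differentiation along $v_0$ therefore acts as a matrix. The difference $w=v-v_0$ has no $Z$ component, so contraction with $w$ is defined on our complex. On these forms,
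$$\{{\sf d},\iota_w\}=v\cdot\partial+{\cal M}(X)$$
for a smooth equivariant matrix $\cal M$.

We solve $\partial_t\alpha_t=-(v\cdot\partial+{\cal M})\alpha_t$ along the characteristics. The solution stays invariant, keeps its weight, and has its support carried forward by the flow. Since $\sf d$ commutes with $\{{\sf d},\iota_w\}$, the form ${\sf d}\alpha_t$ solves the same equation. Its support misses $\overline\Gamma$, and hence
$$\partial_t\ell(\alpha_t)=-\ell(\iota_w{\sf d}\alpha_t)=0 .$$
Fix a large $t$ and put $u=e^{-(W-W_\rho)/\hbar}\alpha_t$. This is a compactly supported state with $F=d$ and $J_3=0$. For each $j$ it satisfies
$${\cal A}(u)=1,\qquad\|(1+E)^jQu\|\le\hbar^{-C}e^{-(S-\varepsilon)/\hbar}.\tag{18}$$

Let $\Pi$ be the projector onto $E-J_3\le\frac14$, which commutes with $Q$, and set $\psi=\Pi u$. We have $Q^\dagger\psi=0$, since this state would have negative energy. Thus
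$$2\hbar\langle\psi,E\psi\rangle=\|Q\psi\|^2\le\|Qu\|^2 .$$
With $G=(1-\Pi)/[2\hbar(E-J_3)]$ we also have
$$u-\psi=QQ^\dagger Gu+Q^\dagger GQu .$$
For $\varepsilon<S$, equations (15) and (18) give ${\cal A}(\psi)\to1$. Using (15) again, $\|\psi\|\ge\hbar^C$. The normalized state therefore obeys
$$\langle E\rangle\le\hbar^{-C}e^{-2(S-\varepsilon)/\hbar}.\tag{19}$$

Finally we check that the projection has not moved the state to another background. Fix invariant compact neighborhoods $U_0\subset{\rm int}\,U_1$ of $M_\rho$ containing no other critical points. There is $c_0>0$ such that any trajectory starting close enough to $M_\rho$ gains at least $c_0$ in $W$ before it leaves $U_0$. Take a smooth invariant function $0\le f\le c_1\le c_0$, equal to zero on $U_0$ and to $c_1$ outside $U_1$. If the initial ball is small enough, then $W-W_\rho\ge f-\varepsilon$ on the support of $u$, so
$$\|e^{f/\hbar}u\|\le Ce^{\varepsilon/\hbar}.$$

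We now use the Combes-Thomas argument [20]. We can arrange $|\nabla f|\le Cc_1|\nabla W|$. Conjugation by $e^{f/\hbar}$ then changes the quadratic form of $E$ by at most $Cc_1(1+E)$, by the first-order estimate in Appendix A. That appendix also shows that the circle $|z|=\frac14$ stays away from the spectrum. For small $c_1$, chosen independently of $\varepsilon$ and $\hbar$, the conjugated resolvent is thus uniformly bounded on this circle. Integrating it gives $\|e^{f/\hbar}\psi\|\le Ce^{\varepsilon/\hbar}$.

For $\varepsilon<c_1$, the normalized state is exponentially small outside $U_1$. Inside $U_1$ it concentrates on $M_\rho$ by (A.3), so it is a $\rho$-state. Letting $\varepsilon$ tend to zero sufficiently slowly with $\hbar$, and combining (19) with (10), we obtain (11).

As a check, take $N=2$ and $\rho=(1,1)$, so that $F=0$ and $S=\frac14$. Then (11) is the Arrhenius law $\langle E\rangle\sim e^{-1/2\hbar}$ for escape from the local minimum $X=0$ of $W$ over the fuzzy sphere saddle.

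### 4.4 Application to 4d ${\cal N}=1$ SYM

In the background of §2.2, with $T\ge2$, the smallest block has size $N_{\min}=P+1-T/2$. For $k\ge2$ the minimum in (5) is attained at $a=b=N_{\min}$. For $k=1$ it is attained at $a=N_{\min}+1$, $b=N_{\min}$. Using (6), we find
$$\frac{2S}\hbar=\begin{cases}\dfrac{8\pi^2k}{\lambda_{4d}}\cdot\dfrac{N_{\min}}P,&k\ge2,\\[3mm]\dfrac{16\pi^2}{\lambda_{4d}}\cdot\dfrac{N_{\min}+1/2}P,&k=1.\end{cases}\tag{20}$$
As $\lambda_{4d}\to0$ at fixed $k$, $P$ and $T$, this is the exact exponent of the supersymmetry breaking. It is also a lower bound on the exponent of the lifetime.

The last factors in (20) tend to one when the cutoffs are removed. With the Lagrangian $(k/4\lambda_{4d}){\rm Tr}F_{\mu\nu}^2$, a four-dimensional instanton has action $4\pi^2k/\lambda_{4d}$. For $k\ge2$ the limiting exponent is exactly that of an instanton and an anti-instanton.

Thus, at fixed $\lambda_{4d}$, *the exponent grows with the multiplicity $k$ but stays bounded as $P$ and $T$ grow.* In [4] large $k$ was introduced to suppress nonplanar diagrams at fixed $\mu$. Equation (20) identifies it also as the parameter which suppresses supersymmetry breaking.

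## 5 Conclusion and Discussions

We have determined the BPS spectrum of the four-supercharge matrix model at all couplings, and found a single supersymmetric vacuum. The supersymmetry of the Eguchi-Kawai background in [4] therefore does not hold exactly at any finite matrix size. It is replaced by a quantitative statement: the background supports a state whose energy is smaller than every power of the coupling, with the exponent (20), and this state is exponentially long lived.

These results bear on simulations in two ways. First, for $c=3/4$ the Hamiltonian places the Eguchi-Kawai state above the supersymmetric vacuum by approximately $\frac34\mu(N^2-N-d_\rho)$. At weak coupling and low temperature one must therefore rely on its metastability. Second, (9) gives an exact benchmark at every $N$ and every coupling.

Supersymmetry together with time translations on $\mathbb R\times S^3$ requires a $U(1)$ R-symmetry [21], which is anomalous in pure ${\cal N}=1$ SYM. It is natural to regard the instanton exponent (20) as the matrix model image of this anomaly, although we have not derived such an identification.

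The main remaining problem is to make the estimates of §4 uniform in the matrix size. The prefactor of the exponential may grow with $k$, $P$ and $T$. Controlling it is necessary before (20) can be used in the planar limit at fixed 't Hooft coupling, or in the continuum limit.

## A Estimates on the wave functions

First we show that the potential confines:
$$|X|\le C(1+|\nabla W|).\tag{A.1}$$
Otherwise there is a sequence with $|X|\to\infty$ and $|\nabla W|/|X|\to0$. Let $\hat X$ be a limit point of $X/|X|$. By (1) the $\hat X_i$ commute, so $\hat Z$ is normal. By (13),
$${\rm Tr}\big[Z^{a-1}(\nabla_1W+i\nabla_2W)\big]={\rm Tr}Z^a ,$$
so $\hat Z$ is also nilpotent. Hence $\hat X_1=\hat X_2=0$. Rotating the axes gives $\hat X_3=0$, which contradicts $|\hat X|=1$.

The Yukawa term in (3) is linear in $X$. By (A.1), the total potential therefore grows at least quadratically. It follows that $E$ has discrete spectrum, and the usual exponential decay and elliptic estimates put its eigenfunctions in $\cal S$.

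For estimates uniform in $\hbar\le1$, consider the operators $\sqrt\hbar\,\partial$, $\nabla W/\sqrt\hbar$, $X$ and $1$. Since $W$ is cubic, they close under commutation, with bounded coefficients. Let $\|\psi\|_j$ be the sum of $\|U\psi\|$ over all words $U$ of length at most $j$ in these operators. Equations (3) and (A.1) give the first-order estimate
$$\|\psi\|_1^2\le C\langle\psi,(1+E)\psi\rangle ,$$
which does not require gauge invariance. For a word of length $j$, the commutator $[E,U]$ is a combination of words of length at most $j+1$. Applying the estimate to $U\psi$, we obtain
$$\|\psi\|_{j+1}^2\le C\|\psi\|_j\big(\|(1+E)\psi\|_j+\|\psi\|_{j+1}\big).$$
By induction,
$$\|\psi\|_j\le C_j\|(1+E)^j\psi\|.\tag{A.2}$$
For $\hbar>1$ the same holds with $\hbar$-dependent constants. Thus $\cal S$ is the common domain of all powers of $E$, as used in §3.1. By Sobolev embedding, each Schwartz seminorm is bounded for small $\hbar$ by $\hbar^{-C}\|(1+E)^j\psi\|$, with suitable $C$ and $j$.

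Finally we give the form of the harmonic approximation [22] used in the text. Let $r(X)$ be the distance to the critical set. Normal nondegeneracy and (A.1) imply $r\le C|\nabla W|$. For normalized states made of energies at most one, (A.2) gives
$$\big\|(r/\sqrt\hbar)^j(\sqrt\hbar\,\partial)^{j'}\psi\big\|\le C_{j,j'} .\tag{A.3}$$
Near $M_\nu$, an invariant state is determined by its restriction to the normal space at one point $L$. If this space has dimension $D_\nu$, define
$$\psi^\nu(x)=\hbar^{D_\nu/4}\,\psi(L+\sqrt\hbar\,x),$$
cut off outside a fixed tubular neighborhood. By (A.3), these functions are bounded in the Schwartz space. They therefore converge along subsequences, and the limits satisfy $\sum_\nu{\rm vol}(M_\nu)\|\psi^\nu\|^2=1$.

Gauge invariance turns derivatives along the gauge orbits into bounded matrices, whose contribution to $\hbar\Delta$ vanishes in the limit. In the variable $x$, the operator (3) thus converges on these functions to the oscillator Hamiltonian of §2.3. This has two consequences. The spectrum of $E$ in $[0,1]$ lies within $o(1)$ of $\{0,\frac12,1\}$. Also, if $\langle E\rangle\to0$, every limit $\psi^\nu$ is annihilated by the oscillator Hamiltonian.
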